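\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\LK}{\Lambda_{\rm K3}}

\title[Free automorphisms of hyperk\"ahler manifolds]
{Hyperk\"ahler manifolds, fixed-point-free automorphisms and positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

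\begin{document}

\begin{abstract}
Oguiso asked for fixed-point-free automorphisms of positive entropy in dimension greater than $2$ which do not come from lower dimensions. We construct one on a projective hyperk\"ahler manifold of $K3^{[3]}$-type. We also prove that on a manifold of $K3^{[n]}$-type with $n\geq 10$, or with $n=4,6$, every automorphism of positive entropy has a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $X$ for which $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma_X$. It is of $K3^{[n]}$-type if it deforms to the Hilbert scheme of $n$ points on a K3 surface. We call an automorphism \emph{free} if it has no fixed point. Answering a question of Kawaguchi, Oguiso \cite{O2} proved that a compact K\"ahler surface with a free automorphism of positive entropy is birational to a projective K3 surface. He constructed such an automorphism on every K3 surface with Picard lattice
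\begin{equation}\label{EQ_H}
 H=\begin{pmatrix}4&2\\2&-4\end{pmatrix}.
\end{equation}
Festi, Garbagnati, van Geemen and van Luijk \cite{FGGL} identified it with a map found by Cayley.

In higher dimensions one gets examples by taking products. Oguiso \cite[Remark 4.4]{O2} asked whether there are free automorphisms of positive entropy ``which do not come from lower dimensional pieces''. Hyperk\"ahler manifolds are natural candidates, and there each of the two conditions has been studied separately. Automorphisms of positive entropy are constructed in \cite{AV,Ou}. Free actions of finite groups give the Enriques manifolds of \cite{BNS,OS}, which are classified for $K3^{[n]}$-type in \cite{E}.

We use the following strong reading of Oguiso's condition. A dominant rational self-map $\psi$ of a variety $Y$ is \emph{primitive} if it does not descend along any dominant rational map $Y\dashrightarrow B$ with $0<\dim B<\dim Y$. We call an automorphism $\varphi$ of a projective manifold $X$ \emph{strongly primitive} if $\psi$ is primitive whenever
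\begin{equation}\label{EQ_lift}
 \pi\circ\psi=\varphi^k\circ\pi
\end{equation}
for some $k\geq1$ and some generically finite dominant rational map $\pi\colon Y\dashrightarrow X$. This rules out product maps, and also the maps which they induce on finite quotients and Hilbert schemes. Our result is the following:

\begin{mainthm}\leavevmode
\begin{enumerate}
\item There exist a projective hyperk\"ahler manifold $X$ of $K3^{[3]}$-type with Picard number $12$ and a free, strongly primitive automorphism $\varphi$ of $X$ with entropy
\begin{equation}
 3\log\frac{3+\sqrt5}{2}.
\end{equation}
\item Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$-type, where $n\geq10$ or $n\in\{4,6\}$. Then every automorphism of $X$ of positive entropy has a fixed point.
\end{enumerate}
\end{mainthm}

\begin{remark}
(i) We obtain a pair $(X,\varphi)$ as in (1) for each very general point of a period domain of dimension $9$.
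(ii) The assumption on the entropy is needed in (2). An Enriques involution of a K3 surface $S$ acts freely on $S^{[n]}$ for every odd $n$.
(iii) We do not decide whether examples exist for $n=2,5,7,8,9$.
\end{remark}

For (1), we glue Oguiso's lattice $H$ to a section of the Coxeter--Todd lattice and apply the Torelli theorem. The method of gluing isometries and checking that no root obstructs them is McMullen's \cite{Mc}. For (2), we compute the Lefschetz numbers of the bundles $\Omega_X^p$ by an identity of Kronecker. Their vanishing turns out to be incompatible with the existence of exactly one eigenvalue of absolute value greater than $1$ on $H^2(X,\C)$.

The same arguments give a cube root of the Cayley--Oguiso automorphism on a special K3 surface. They also show that this automorphism has no analogue of $K3^{[n]}$-type with $n\geq2$ and Picard number $2$.

Section \ref{SECT_lattices} contains the construction of the lattice. In Section \ref{SECT_hk} we pass to hyperk\"ahler manifolds and describe the action of an automorphism on their cohomology. Main Theorem is proved in Section \ref{SECT_proof}, and the two applications are given in Section \ref{SECT_app}.

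\section{Lattices}\label{SECT_lattices}

We denote the bilinear form of a lattice $L$ by $\langle~,~\rangle$ and write $v^2=\langle v,v\rangle$. All lattices are non-degenerate. The dual lattice is $L^*$, and the discriminant group $A(L)=L^*/L$ has order $|\disc(L)|$. Let $\LK$ be the even unimodular lattice of signature $(3,19)$.

\begin{lemma}[{\cite[Corollaries 1.12.3 and 1.5.2]{Ni}}]\label{LEM_nikulin}
Let $L$ be an even lattice of signature $(1,k)$ with $k\leq19$. If $A(L)$ is generated by fewer than $22-\rank L$ elements, then $L$ embeds primitively into $\LK$. In this case, an isometry of $L$ acting on $A(L)$ as $-\id$ extends to an isometry of $\LK$ acting on $L^\perp$ as $-\id$.
\end{lemma}

Put $\tau=(1+\sqrt5)/2$ and $\omega=(-1+\sqrt{-3})/2$. The prime $2$ is inert in both $\Z[\tau]$ and $\Z[\omega]$. We identify the two residue fields with $\F_4$ in such a way that $\tau^2$ corresponds to $\omega$, and we denote reduction modulo $2$ by square brackets.

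We equip $\F_4^5$ with the Hermitian form $u\cdot v=\sum u_iv_i^2$. The weight $\wt(u)$ is the number of nonzero coordinates of $u$, so $u\cdot u$ is $\wt(u)$ modulo $2$. Consider the vectors
\begin{equation}
 c_0=(1,1,0,0,1),\quad c_1=(1,1,1,1,0),\quad c_2=(0,1,\omega,\omega^2,1).
\end{equation}
They are mutually orthogonal, with $c_0\cdot c_0=1$ and $c_1\cdot c_1=c_2\cdot c_2=0$. Let $C=\F_4c_1+\F_4c_2$. Any two columns of the matrix with rows $c_1,c_2$ are linearly independent. Hence
\begin{equation}\label{EQ_weight}
 \wt(u)\geq3\quad\text{for all } 0\neq u\in C^\perp=C+\F_4c_0 .
\end{equation}
With $N$ denoting the norm of $\Q(\sqrt5)$, we define
\begin{gather}
 L:=\{(\alpha,w)\in\Z[\tau]\oplus\Z[\omega]^5 \bigm| [w]\in C+[\alpha]c_0\},\label{EQ_L}\\
 (\alpha,w)^2:=N(\alpha)-\sum_{i=1}^5|w_i|^2,\qquad
 g(\alpha,w):=(\tau^2\alpha,-\omega w).
\end{gather}
Since $[\tau^2]=[-\omega]$ and $N(\tau^2)=1$, the map $g$ is an isometry of $L$. Its characteristic polynomial is
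\begin{equation}\label{EQ_charpoly}
 (z^2-3z+1)(z^2-z+1)^5.
\end{equation}
The vectors with $w=0$ form the sublattice $2\Z[\tau]$. Its Gram matrix in the basis $2,2\tau$ is (\ref{EQ_H}), and we call it $H$. The set of vectors of positive square in $H\otimes\R$ has two components, each preserved by $g$. We fix one of them and denote it by $\mathcal C_H$.

\begin{proposition}\label{PROP_lattice}
The pair $(L,g)$ has the following properties:
\begin{enumerate}
\item $L$ is an even lattice of signature $(1,11)$, and $|\disc(L)|=5\cdot3^5$;
\item $g$ acts on $A(L)$ as $-\id$;
\item no vector $v\in L$ with $v^2=-2$ is orthogonal to an element of $\mathcal C_H$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $(\alpha,w)\in L$, we have modulo $2$
\begin{equation}
 \sum|w_i|^2\equiv[w]\cdot[w]=[\alpha]^3\equiv N(\alpha).
\end{equation}
Thus all squares are even, and by polarization the bilinear form is integral. The forms $N(\alpha)$ and $|w_i|^2$ have Gram determinants $-5/4$ and $3/4$, and $L$ has index $4^3$ in $\Z[\tau]\oplus\Z[\omega]^5$. Therefore
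\begin{equation}
 |\disc(L)|=(5/4)\cdot(3/4)^5\cdot4^6=5\cdot3^5.
\end{equation}

(2) The map $g+1$ multiplies $\alpha$ by $\tau^2+1=\tau\sqrt5$ and $w$ by $1-\omega$. So $\det(g+1)=5\cdot3^5$. Let $v_1,v_2\in L$ and put $b=\langle(g+1)^{-1}v_1,v_2\rangle$. As $\det(g+1)\cdot(g+1)^{-1}$ preserves $L$, we have $5\cdot3^5\,b\in\Z$. On the other hand, twice the bilinear form is a signed sum of trace forms, and $\tau\sqrt5$ and $1-\omega$ generate the differents of the two rings. This gives $2b\in\Z$. Hence $b\in\Z$, that is, $(g+1)^{-1}L\subset L^*$. Both groups contain $L$ with index $5\cdot3^5$, so $(g+1)L^*=L$.

(3) Let $v=(\alpha,w)$ with $v^2=-2$, and suppose that $N(\alpha)\leq0$. Then $\sum|w_i|^2\leq2$, so $[w]=0$ by (\ref{EQ_weight}). It follows that $w=0$ and $[\alpha]=0$. But then $4$ divides $N(\alpha)=-2$, which is absurd. Thus $N(\alpha)>0$. Two vectors of positive square in a plane of signature $(1,1)$ are never orthogonal, so the assertion follows.
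\end{proof}

\begin{remark}
The code $C$ is the shortened hexacode. Up to sign, the vectors of $L$ with $\alpha=0$ form the orthogonal complement of a minimal Eisenstein line in the Coxeter--Todd lattice (cf.\ \cite{CS}). The action of $\tau^2$ on $H$ is taken from \cite{O2}.
\end{remark}

\section{Hyperk\"ahler manifolds}\label{SECT_hk}

Let $X$ be of $K3^{[n]}$-type with $n\geq2$. The Beauville--Bogomolov form makes $H^2(X,\Z)$ a lattice isomorphic to
\begin{equation}
 \Lambda_n:=\LK\oplus\Z\delta,\qquad\delta^2=2-2n.
\end{equation}
We write $S_X=H^2(X,\Z)\cap\sigma_X^\perp$ for the Picard lattice. By \cite{H}, the period map is surjective, and $X$ is projective if and only if $S_X$ contains a vector of positive square. The entropy of $\varphi\in\Aut(X)$ is $n\log\lambda$, where $\lambda$ is the spectral radius of $\varphi^*$ on $H^2(X,\C)$ \cite{O1}. The space $H^{1,1}(X,\R)$ has signature $(1,20)$. So if $\lambda>1$, the eigenvalues of $\varphi^*$ on it are $\lambda$, $\lambda^{-1}$ and $19$ numbers of absolute value $1$.

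\begin{theorem}[{Verbitsky, Markman; see \cite[Theorem 1.3 and Lemma 9.2]{M2}}]\label{THM_torelli}
Let $\gamma$ be a Hodge isometry of $H^2(X,\Z)$ which acts on the discriminant group as $\pm\id$ and maps some K\"ahler class to a K\"ahler class. Then $\gamma=\varphi^*$ for some $\varphi\in\Aut(X)$.
\end{theorem}

The lattice $H^2(X,\Z)$ is naturally the orthogonal complement of a primitive vector $\mathbf v$ with $\mathbf v^2=2n-2$ in an even unimodular lattice $\widetilde\Lambda$ of signature $(4,20)$. Let $\widetilde S_X$ be the saturation of $S_X\oplus\Z\mathbf v$ in $\widetilde\Lambda$.

\begin{theorem}[{\cite[Theorem 1]{BHT}}]\label{THM_cone}
Let $h$ be an ample class on $X$. The Mori cone of $X$, viewed in $S_X\otimes\R$, is generated by the positive cone and the orthogonal projections of the vectors $u\in\widetilde S_X$ such that
\begin{equation}
 u^2\geq-2,\qquad|\langle u,\mathbf v\rangle|\leq n-1,\qquad\langle u,h\rangle>0.
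\end{equation}
\end{theorem}

We apply these results to the pair $(L,g)$ of Section \ref{SECT_lattices}.

\begin{proposition}\label{PROP_realize}
There exist a projective manifold $X$ of $K3^{[3]}$-type with $S_X=L$ and $\varphi\in\Aut(X)$ such that
\begin{enumerate}
\item $\varphi^*$ acts as $g$ on $L$, and as $-\id$ on $L^\perp$ and on $A(H^2(X,\Z))$;
\item $\mathcal C_H$ is contained in the ample cone.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $A(L)$ has order $5\cdot3^5$, so it is generated by at most five elements. By Lemma \ref{LEM_nikulin} and Proposition \ref{PROP_lattice}, we can embed $L$ primitively into $\LK$ and extend $g$ by $-\id$ on the complement. We extend it further to $\gamma\in O(\Lambda_3)$ by $\gamma(\delta)=-\delta$.

The complement $T$ of $L$ in $\Lambda_3$ has signature $(2,9)$. Choose a very general $\sigma\in T\otimes\C$ with $\sigma^2=0$ and $\langle\sigma,\bar\sigma\rangle>0$, and let $X$ be a marked manifold with period $\C\sigma$. Then $S_X=L$, the manifold $X$ is projective, and $\gamma$ is a Hodge isometry.

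Being unimodular, $\LK$ is an orthogonal summand of $\widetilde\Lambda$, and $\mathbf v$ lies in the other summand. Hence $\widetilde S_X=L\oplus\Z\mathbf v$. Since $\mathbf v^2=4$, every vector $u$ in Theorem \ref{THM_cone} lies in $L$. So the ample cone is a chamber of the positive cone for the reflections in the $(-2)$-vectors of $L$. By Proposition \ref{PROP_lattice} (3), one of $\pm\mathcal C_H$ also lies in a single chamber. The reflections act transitively on the chambers and fix $\sigma$. After changing the marking by a sign and by reflections, we may therefore assume (2). As $\gamma(\mathcal C_H)=\mathcal C_H$, Theorem \ref{THM_torelli} gives $\varphi$.
\end{proof}

Lo Bianco \cite{LB} proved that automorphisms of positive entropy of projective hyperk\"ahler manifolds are primitive. For our example the ample classes in $H$ give more.

\begin{proposition}\label{PROP_primitive}
The automorphism $\varphi$ in Proposition \ref{PROP_realize} has at most finitely many fixed points and is strongly primitive.
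\end{proposition}
\begin{proof}
Fix an ample class $h\in H$. For every $k\geq1$, the map $g^k-1$ is invertible on $H\otimes\Q$, so $h\in(g^k-1)(H\otimes\Q)$. Thus a curve fixed by $\varphi$ would have degree zero with respect to $h$. This proves the first assertion. For the same reason, a class $u\in L$ with $g^k(u)=u$ is orthogonal to $h$. By the Fujiki relation, $u\cdot h^5$ is a multiple of $\langle u,h\rangle\langle h,h\rangle^2$. Hence
\begin{equation}\label{EQ_degree}
 g^k(u)=u\ \Longrightarrow\ u\cdot h^5=0.
\end{equation}
In particular, no nonzero effective divisor is invariant under $\varphi^k$.

Let $Y,\pi,\psi$ be as in (\ref{EQ_lift}). Comparing degrees, we see that $\psi$ is birational. Replace $Y$ by the normalization of $X$ in $\C(Y)$. Then $\pi$ is finite and $\psi$ is an automorphism. The branch divisor of $\pi$ is invariant under $\varphi^k$, so it is empty. By purity $\pi$ is \'etale, and it is an isomorphism because $X$ is simply connected.

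It remains to show that $\varphi^k$ is primitive. Suppose that it descends along $X\dashrightarrow B$ with $0<\dim B<6$. The tangent spaces to the fibers define a saturated subsheaf $\mathcal F$ of the tangent bundle. It has rank $6-\dim B$ and is invariant under $\varphi^k$. By (\ref{EQ_degree}), we have $c_1(\mathcal F)\cdot h^5=0$. However, the tangent bundle is stable of slope zero with respect to $h$, since the Ricci-flat metric in this class has irreducible holonomy $Sp(3)$ (see \cite[Chapter V, \S8]{K}). This is a contradiction.
\end{proof}

We turn to the action on the whole cohomology ring. Let $n\geq2$ be arbitrary. We identify $H^*(X,\C)$ with $H^*(S^{[n]},\C)$ by parallel transport, where $S$ is a K3 surface. The odd cohomology vanishes. The next theorem is due to Markman \cite{M1,M2} and rests on \cite{LL,Na}; see \cite[\S3]{Ob} for this formulation.

\begin{theorem}\label{THM_monodromy}
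The action of $O(H^2(X,\C))$ on $H^2(X,\C)$ extends to an algebraic representation $\rho$ on the graded ring $H^*(X,\C)$ with the following properties:
\begin{enumerate}
\item On $SO(H^2(X,\C))$, it integrates the Looijenga--Lunts--Verbitsky action. In particular, the isometry acting as $\xi,1,\xi^{-1}$ on $H^{2,0},H^{1,1},H^{0,2}$ acts on $H^{p,p'}(X)$ as $\xi^{(p-p')/2}$.
\item As a graded representation of the stabilizer $O(H^2(S,\C))$ of $\delta$, the space $H^*(X,\C)$ is the part of weight $n$ of the symmetric algebra on $\bigoplus_{k\geq1}H^*(S,\C)$. Here the $k$-th copy of $H^i(S,\C)$ has weight $k$ and degree $i+2k-2$, and the action on $H^0$ and $H^4$ is trivial.
\item Let $\varphi\in\Aut(X)$ and $\gamma=\varphi^*|_{H^2(X,\Z)}$. Then $\gamma$ acts on the discriminant group as $\varepsilon\cdot\id$ with $\varepsilon\in\{\pm1\}$, where we take $\varepsilon=1$ if $n=2$. On $H^{2i}(X,\C)$ we have $\varphi^*=\varepsilon^i\rho(\varepsilon\gamma)$.
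\end{enumerate}
\end{theorem}

Put $V=H^{1,1}(X)$, so that $\dim V=21$. We let $O(V)$ act trivially on $H^{2,0}\oplus H^{0,2}$. By (1), it preserves each $H^{p,p'}(X)$. We denote the character of this representation by $\chi_{p,p'}$.

\begin{lemma}\label{LEM_character}
For $p\leq11$ and $a\in O(V)$, the value $\chi_{p,p'}(a)$ is the coefficient of $q^nx^{p-n}y^{p'-n}$ in
\begin{equation}\label{EQ_character}
 \prod_{k\geq1}\frac{(1-q^k)\det(1-q^ka)^{-1}}
 {(1-xyq^k)(1-x^{-1}y^{-1}q^k)(1-xy^{-1}q^k)(1-x^{-1}yq^k)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $v\in V$ be non-isotropic and let $V'$ be its complement in $V$. By Witt's theorem, some element of $O(H^2(X,\C))$ maps $\C v$ to $\C\delta$. So Theorem \ref{THM_monodromy} (1) and (2) describe $H^*(X,\C)$ as a bigraded representation of $O(V')$, with the $k$-th copy of $V'$ in bidegree $(k,k)$. This has two consequences. First, the formula holds whenever $a$ fixes a non-isotropic vector. Hence it holds for reflections and for semisimple elements of $SO(V)$, and by continuity on all of $SO(V)$. Second, every irreducible $O(V')$-constituent of $H^{p,p'}(X)$ occurs in $(V')^{\otimes d}$ for some $d\leq p$.

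Put $s_i=\tr(\bigwedge^ia)$, and give $s_i$ degree $i$.

{\bf Claim.} $\chi_{p,p'}$ is a polynomial of degree at most $11$ in $s_1,\dots,s_{11}$.

We use the following classical facts \cite{W,P}. The irreducible representations $[\mu]$ of $O(l,\C)$ are indexed by the Young diagrams $\mu$ whose first two columns contain at most $l$ boxes. The character of $[\mu]$ is a polynomial of degree at most $|\mu|$ in the $s_i$, and $[\mu]$ occurs in the $d$-th tensor power only if $|\mu|\leq d$. The restriction of $[\mu]$ to $O(l-1,\C)$ is the sum of the $[\mu']$, where $\mu'$ runs over the admissible diagrams obtained by removing at most one box from each column.

Let $[\mu]$ be an $O(V)$-constituent of $H^{p,p'}(X)$. If its first two columns contained $21$ boxes, its restriction to $O(V')$ would contain some $[\mu']$ with $|\mu'|\geq19>p$. So they contain at most $20$ boxes, and the restriction contains $[\mu]$. Hence $|\mu|\leq p\leq11$, which proves Claim.

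The coefficient of (\ref{EQ_character}) is also a polynomial of degree at most $p$ in the $s_i$, as one sees on replacing $q$ by $qx$. Thus the difference of the two sides has degree at most $11$, and it vanishes on $SO(V)$. On this group, $s_1,\dots,s_{10}$ are algebraically independent and $s_{11}=s_{10}$. So the difference is a constant multiple of $s_{11}-s_{10}$. For a reflection we have $s_{10}=-s_{11}=\binom{20}{10}-\binom{20}{9}\neq0$. Therefore the constant is zero.
\end{proof}

\section{Proof of Main Theorem}\label{SECT_proof}

\subsection{Preparation}

Let $X$ be of $K3^{[n]}$-type with $n\geq2$, and let $\varphi\in\Aut(X)$. Write $\varphi^*\sigma_X=\zeta\sigma_X$, so that $|\zeta|=1$. With $\varepsilon$ as in Theorem \ref{THM_monodromy}, we put
\begin{equation}
 a:=\varepsilon\varphi^*|_V,\qquad
 \ell_p:=\sum_{p'}\tr(\varphi^*|_{H^{p,p'}(X)}).
\end{equation}
The Lefschetz number of $\varphi$ on $\Omega_X^p$ is $(-1)^p\ell_p$, and the topological Lefschetz number is $\sum_p\ell_p$. We define a real polynomial $P$ of degree $24$ and real numbers $e_k$ by
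\begin{gather}
 P(z):=(1-z)(1-\zeta z)(1-\zeta^{-1}z)\det(1-za),\label{EQ_P}\\
 \sum_{k\geq0}e_kq^k:=\prod_{k\geq1}P(q^k)^{-1},
\end{gather}
and we set $e_k=0$ for $k<0$. Let $t_k=1+\zeta^k+\zeta^{-k}+\tr(a^k)$. Then
\begin{equation}\label{EQ_log}
 -\log P(z)=\sum_{k\geq1}\frac{t_k}{k}z^k,\qquad
 \log\sum_{k\geq0}e_kq^k=\sum_{k\geq1}\Bigl(\sum_{i\mid k}\frac{t_i}{i}\Bigr)q^k.
\end{equation}

\begin{proposition}\label{PROP_key}
Assume that $\zeta\neq1$. Then
\begin{equation}
 \sum_p\varepsilon^p\ell_p\,x^p\equiv
 \frac{(1-x)(1-\zeta x)}{\zeta-1}\sum_{k\geq0}R_kx^k\pmod{x^{12}},
\end{equation}
where
\begin{equation}\label{EQ_R}
 R_k:=\sum_{\substack{r\geq1,\ s\geq0\\ r-s=k+1-n}}(\zeta^r-\zeta^{-s})\,e_{n-rs}.
\end{equation}
\end{proposition}
\begin{proof}
By Theorem \ref{THM_monodromy}, the trace of $\varphi^*$ on $H^{p,p'}(X)$ is
\begin{equation}
 \varepsilon^{(p+p')/2}(\varepsilon\zeta)^{(p-p')/2}\chi_{p,p'}(a)
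 =\varepsilon^p\zeta^{(p-p')/2}\chi_{p,p'}(a).
\end{equation}
Substitute $(x\zeta^{1/2},\zeta^{-1/2})$ for $(x,y)$ in Lemma \ref{LEM_character}. We find that, for $p\leq11$, the number $\varepsilon^p\ell_p$ is the coefficient of $q^nx^{p-n}$ in $K(\zeta x,x^{-1})\sum e_kq^k$, where
\begin{equation}
 K(u,v):=\prod_{k\geq1}\frac{(1-q^k)^2(1-uvq^k)(1-u^{-1}v^{-1}q^k)}
 {(1-uq^k)(1-u^{-1}q^k)(1-vq^k)(1-v^{-1}q^k)}.
\end{equation}
Kronecker's identity (see \cite[\S3]{Z}) states that
\begin{equation}
 K(u,v)=1+\frac{(1-u)(1-v)}{1-uv}\sum_{r,s\geq1}(u^rv^s-u^{-s}v^{-r})q^{rs}.
\end{equation}
We also have $(1-\zeta x)(1-x^{-1})\sum_{r\geq1}(\zeta^r-1)x^r=1-\zeta$. Hence, in $\C((x))[[q]]$,
\begin{equation}
 K(\zeta x,x^{-1})=\frac{(1-x)(1-\zeta x)}{(\zeta-1)\,x}
 \sum_{r\geq1,\ s\geq0}(\zeta^r-\zeta^{-s})x^{r-s}q^{rs}.
\end{equation}
Now take the coefficient of $q^n$. The sums (\ref{EQ_R}) with $k<0$ vanish, because there $s>n$.
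\end{proof}

\begin{remark}
Kawai and Yoshioka \cite{KY} combined the same identity with G\"ottsche's formula in their study of moduli spaces on K3 surfaces.
\end{remark}

\subsection{Existence}

Let $(X,\varphi)$ be as in Proposition \ref{PROP_realize}. Here $n=3$ and $\zeta=\varepsilon=-1$. By (\ref{EQ_charpoly}), the entropy is $3\log\tau^2$, and $a$ has characteristic polynomial
\begin{equation}
 (z^2+3z+1)(z^2+z+1)^5(z-1)^9.
\end{equation}
Since $\tau^6+\tau^{-6}=18$, we obtain
\begin{equation}
 t_1=-1+(-3-5+9)=0,\qquad t_3=-1+(-18+10+9)=0.
\end{equation}
So $e_1=e_3=0$ by (\ref{EQ_log}). Consider a term of (\ref{EQ_R}). If $rs$ is odd, then $\zeta^r-\zeta^{-s}=0$. If $rs$ is even, then $e_{3-rs}=0$. Hence all $R_k$ vanish, and Proposition \ref{PROP_key} gives $\ell_0=\dots=\ell_6=0$.

Thus the topological Lefschetz number of $\varphi$ is zero. By Proposition \ref{PROP_primitive}, all fixed points are isolated. An isolated fixed point of a holomorphic map has positive index, so $\varphi$ is free. It is strongly primitive by the same proposition. This proves Main Theorem (1).

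\subsection{Non-existence}

Now let $\varphi$ be a free automorphism of a manifold of $K3^{[n]}$-type with $n\geq2$. By the Atiyah--Bott formula \cite{AB}, we have $\ell_p=0$ for all $p$. In particular, $\ell_0=1+\zeta^{-1}+\dots+\zeta^{-n}=0$. So $\zeta$ is a root of unity, and its order $m$ satisfies
\begin{equation}
 m\geq2,\qquad m\mid n+1.
\end{equation}
By Proposition \ref{PROP_key}, we have $R_0=\dots=R_{11}=0$. For $k\leq n$, the term of $R_k$ with $r=1$ is
\begin{equation}\label{EQ_leading}
 \zeta(1-\zeta^k)e_k.
\end{equation}
We call the terms with $r\geq2$ \emph{secondary}. We record the following observation:
\begin{equation}\label{EQ_prime}
 \text{if $n\in\{4,6,10,12\}$, then $R_{n/2+1}$ has a nonzero secondary term.}
\end{equation}
Indeed, $n+1$ is prime, so $m=n+1$. The term with $(r,s)=(2,n/2)$ is then $\zeta^2-\zeta^{-n/2}\neq0$.

\begin{lemma}\label{LEM_integral}
If $m\nmid24$, then $P\in\Z[z]$, and hence all $e_k$ are integers.
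\end{lemma}
\begin{proof}
The secondary terms of $R_1$ vanish, since they have $rs>n$. Thus
\begin{equation}
 0=e_1=t_1=1+\varepsilon\tr(\varphi^*|_{H^2(X,\Z)})+(1-\varepsilon)(\zeta+\zeta^{-1}).
\end{equation}
As $\zeta+\zeta^{-1}$ is irrational, we get $\varepsilon=1$. Then $P(z)=(1-z)\det(1-z\varphi^*|_{H^2(X,\Z)})$.
\end{proof}

\begin{lemma}\label{LEM_vanishing}
Assume that $m\mid24$ or $n\neq9$, and let $0\leq k\leq\min(n,11)$. Then all secondary terms of $R_k$ vanish. If $m\nmid k$, then $e_k=t_k=0$.
\end{lemma}
\begin{proof}
We use induction on $k$. It suffices to prove the first assertion. Indeed, if $m\nmid k$, it gives $e_k=0$ by (\ref{EQ_leading}). The series $\sum e_iq^i$ is then a series in $q^m$ modulo $q^{k+1}$, and so is its logarithm. No divisor of $k$ is a multiple of $m$, so (\ref{EQ_log}) and the induction hypothesis give $t_k=0$.

Suppose that the secondary term with index $(r,s)$ is nonzero, and put $i=n-rs\geq0$. We have $s=n-k+r-1\geq r-1$ and
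\begin{equation}\label{EQ_index}
 k=i+(r-1)(s+1).
\end{equation}
Hence $i<k$ and $r\leq3$. Since $e_i\neq0$, the induction hypothesis gives $m\mid i$, that is, $rs\equiv-1\pmod m$. Since $\zeta^r\neq\zeta^{-s}$, it follows that $r^2\not\equiv1\pmod m$. Every unit modulo a divisor of $24$ has square $1$. Therefore $m\nmid24$. In particular $m\geq5$, $n\neq9$, and Lemma \ref{LEM_integral} applies.

Suppose that $r=3$. Then $s\geq2$ and $i+2s\leq9$ by (\ref{EQ_index}). If $i>0$, we get $i=m=5$, $s=2$ and $n=11$, contrary to $m\mid n+1$. So $i=0$, and $(n,k)$ is $(6,6)$ or $(12,10)$. In both cases $n/2+1<k$, so (\ref{EQ_prime}) contradicts the induction hypothesis.

Thus the only nonzero secondary term has $r=2$. Here $s=n-k+1$ and $i=2k-n-2$, so $2k\equiv1\pmod m$. The number $\xi=\zeta^k$ is a primitive $m$-th root of unity with $\xi^2=\zeta$. The equation $R_k=0$ reads
\begin{equation}
 \xi^2(1-\xi)e_k+(\xi^4-\xi)e_i=0,\quad\text{that is,}\quad
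 e_k=(\xi^{-1}+1+\xi)e_i.
\end{equation}
This is impossible, because $e_k$ and $e_i\neq0$ are integers and $\xi+\xi^{-1}$ is irrational.
\end{proof}

By (\ref{EQ_prime}) and Lemma \ref{LEM_vanishing}, we have $n\notin\{4,6,10\}$. From now on we assume that $n\geq11$ and that $\varphi$ has positive entropy, and we derive a contradiction. The assumption on the entropy means that
\begin{equation}\label{EQ_salem}
 \text{$P$ has exactly one root of absolute value greater than $1$,}
\end{equation}
namely $\varepsilon\lambda$. The roots of $P$ are closed under inversion, so $z^{24}P(1/z)=\nu P(z)$ with $\nu\in\{\pm1\}$. By Lemma \ref{LEM_vanishing} and (\ref{EQ_log}), we can write
\begin{equation}
 P(z)=F(z)+cz^{12}+\nu z^{24}F(1/z),
\end{equation}
where $F\in\R[z^m]$, $\deg F\leq11$ and $F(0)=1$. Moreover, $c=0$ if $\nu=-1$.

\subsubsection{Case where $m\mid12$, or $\nu=-1$ and $m\mid24$}
Here $P$ is a polynomial in $z^m$. So $\zeta\varepsilon\lambda$ is also a root of $P$, contrary to (\ref{EQ_salem}).

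\subsubsection{Remaining case}
We have $m\geq5$. By (\ref{EQ_P}), both $1$ and $\zeta$ are roots of $P$. Hence
\begin{equation}
 (1+\nu)F(1)+c=0,\qquad(1+\nu\zeta^{24})F(1)+c\,\zeta^{12}=0.
\end{equation}
This gives $(\zeta^{12}-1)^2F(1)=0$ if $\nu=1$, and $(1-\zeta^{24})F(1)=0$ if $\nu=-1$. In both cases $F(1)=c=0$.

If $m\neq5$, it follows that $F=1-z^m$. Then $P=(1-z^m)(1-\nu z^{24-m})$, contrary to (\ref{EQ_salem}). If $m=5$, then $F=(1-z^5)(1-bz^5)$, where $b\in\Z$ by Lemma \ref{LEM_integral}. Thus
\begin{equation}
 P=(1-z^5)Q,\qquad Q=1-bz^5+\nu bz^{14}-\nu z^{19}.
\end{equation}
For $b=0$ we have $Q=1-\nu z^{19}$, and for $b=\pm1$ we have $Q=(1-bz^5)(1+\nu bz^{14})$. So $|b|\geq2$ by (\ref{EQ_salem}). The expansion
\begin{equation}
 -\log Q\equiv bz^5+\frac{b^2}{2}z^{10}-\nu bz^{14}+\frac{b^3}{3}z^{15}\pmod{z^{19}}
\end{equation}
shows that the $15$th and $16$th power sums of the roots of $Q$ are $5b^3$ and $0$. These roots are $\varepsilon\lambda^{\pm1}$ and $17$ numbers of absolute value $1$. Therefore
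\begin{equation}
 \lambda^{15}+\lambda^{-15}\geq40-17=23,\qquad\lambda^{16}+\lambda^{-16}\leq17,
\end{equation}
which is impossible for $\lambda>1$. This proves Main Theorem (2).

\section{Applications}\label{SECT_app}

We first return to surfaces. The Cayley--Oguiso automorphism acts as $\tau^6$ on $H$ and as $-\id$ on its complement in $\LK$ \cite{O2}. It is a composite of three cofactor maps between three quartic models \cite{FGGL}. The lattice (\ref{EQ_L}) gives special surfaces on which this isometry is the cube of the action of an automorphism.

\begin{theorem}\label{THM_cube}
There exist a projective K3 surface $S$ with Picard lattice $L$ and $f\in\Aut(S)$ such that $(f^3)^*$ acts as $\tau^6$ on $H$ and as $-\id$ on $H^\perp$. The automorphism $f$ has no point of period $1$ or $3$.
\end{theorem}
\begin{proof}
Embed $L$ into $\LK$ and extend $g$ by $-\id$, as in the proof of Proposition \ref{PROP_realize}. Take a marked K3 surface $S$ with very general period in $L^\perp\otimes\C$. By Proposition \ref{PROP_lattice} (3), we may assume that $\mathcal C_H$ lies in the ample cone. The Torelli theorem for K3 surfaces gives $f$, and $(f^3)^*$ acts as stated because $(-\omega)^3=-1$. As $(f^3)^*$ has no eigenvalue $1$ on $H^2(S,\C)$, the map $f^3$ fixes no curve. Its Lefschetz number is $2+18-20=0$, so it is free.
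\end{proof}

\begin{remark}
An $f$-invariant effective $0$-cycle of degree $3$ would contain a point of period $1$ or $3$. Hence $f$ induces a free automorphism of $S^{[3]}$ of positive entropy. This automorphism lifts to $S^3$, so it is not strongly primitive. Its action on $\Lambda_3$ differs from that of $\varphi$ in Proposition \ref{PROP_realize} only by the sign on $\delta$.
\end{remark}

Our second application concerns Picard number $2$. Hashimoto, Keum and Lee \cite{HKL} proved that every free automorphism of positive entropy of a projective K3 surface with Picard number $2$ is a Cayley--Oguiso automorphism. No further examples appear in higher dimensions.

\begin{theorem}
Let $X$ be a projective manifold of $K3^{[n]}$-type with Picard number $2$, where $n\geq1$. If $\varphi\in\Aut(X)$ is free and has positive entropy, then $n=1$ and $\varphi$ is a Cayley--Oguiso automorphism.
\end{theorem}
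\begin{proof}
By \cite{HKL}, it suffices to exclude $n\geq2$. The transcendental lattice $S_X^\perp$ has rank $21$, and it is the smallest primitive sublattice whose complex span contains $\sigma_X$. So it is annihilated by $\Phi_m(\varphi^*)$, where $\Phi_m$ is the $m$-th cyclotomic polynomial. Thus $\deg\Phi_m$ divides $21$. This forces $m=2$, and so $n$ is odd. For odd $k$ we then have
\begin{equation}
 t_k=-1+\varepsilon(\lambda^k+\lambda^{-k}-19).
\end{equation}
Lemma \ref{LEM_vanishing} gives $t_1=t_3=0$. Hence $\lambda+\lambda^{-1}=\lambda^3+\lambda^{-3}$, which contradicts $\lambda>1$.
\end{proof}

\end{document}
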